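\documentclass[10pt]{article}
\usepackage[a4paper,top=1.2in,bottom=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Mo}{\mathcal M_0}
\newcommand{\Mc}{\check{\mathcal M}}
\newcommand{\muc}{\check\mu_0}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\overline{\mathcal B}}
\newcommand{\Wp}{\mathrm W_p}
\newcommand{\Wg}{\mathrm W_{p,\gamma}}
\newcommand{\Sig}{\overline\Sigma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\step}[1]{\medbreak\noindent\emph{#1}}
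\newcommand{\hyp}[2]{\begin{center}\fbox{\begin{minipage}{.94\linewidth}\textbf{Hypothesis #1.} #2\end{minipage}}\end{center}}

\begin{document}
\sloppy

\begin{center}
{\Large\textsc{Optimal rates for lifting immersed manifolds}}\\[.3cm]
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
A measure carried by an immersed $d$-manifold is observed up to an error $w$ in $p$-Wasserstein distance. We determine how well one can estimate its lifted measure, the joint law of the position and the tangent plane. For $\mathcal C^2$-immersions with bounded curvature and Lipschitz density, the minimax error has order $w^{\min(1/2,\,2/(2p+1))}$. This holds in every dimension, with no assumption on the self-intersections, and the rate is attained by a linear program. We also show that the local covariance estimator of Tinarrage has the sharp exponent $1/(p+1)$, where $1/(p(d+1)+2)$ was known, and we prove his conjecture on the sublevel sets of the normal reach. We apply the results to homology inference.

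\tableofcontents

\section{Introduction}

Topological Data Analysis infers the shape of a subset of $\R^n$ from points that lie near it. When the subset is the image $\M$ of an immersion $u\colon\Mo\to\R^n$, the usual filtrations detect the topology of $\M$, which may differ from that of $\Mo$. Tinarrage \cite{T} separates the branches of $\M$ by recording their tangent planes. A probability measure $\mu_0$ on $\Mo$ gives a measure $\mu=u_*\mu_0$ on $\R^n$, and an \emph{exact lifted measure} $\muc$, the joint law of the position and the tangent plane. If distinct branches are never tangent, the support $\Mc$ of $\muc$ is a copy of $\Mo$. The problem is to estimate $\muc$ from an arbitrary measure $\nu$ with $\Wp(\mu,\nu)\le w$.

The estimator $\check\nu$ of \cite{T} attaches to each point the local covariance matrix of $\nu$ at a scale $r$. The main theorem there \cite[Theorem 4.14]{T} states that, for small $r$ and $w\le cr^{d+1}$,
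\begin{equation}\label{eq:old}
\Wg(\check\nu,\muc)\le C\Big(\mu_0(\lambda_0^r)^{1/p}+r+\big(w/r^{d+1}\big)^{1/2}\Big)+2w .
\end{equation}
Here $d=\dim\Mo$, and $\lambda_0^r$ is the set of points with normal reach at most $r$, that is, within distance $r$ of another branch. To obtain a rate, one assumes in addition that $\mu_0(\lambda_0^r)=O(r)$. The best choice of $r$ in \eqref{eq:old} then gives $w^{1/(p(d+1)+2)}$.

\paragraph{Previous work.}
The bound $\mu_0(\lambda_0^r)=O(r)$ is conjectured in \cite[Subsect.~2.4]{T} to follow from the other hypotheses. It is proved there for curves, and for self-transverse immersions with only double points. Ennes and Tinarrage \cite[Remark 5.14]{ET} reuse the square-root term of \eqref{eq:old} and ask whether its exponent can be improved.

Other results concern independent samples. For embedded manifolds, Aamari and Levrard \cite{AL} study minimax rates for tangent spaces, and Lim, Oberhauser and Nanda \cite{LON} analyze local PCA under bounded noise. Local PCA near intersections is studied in \cite{ALZ}. Aamari and Berenfeld \cite{AB} estimate immersed manifolds and their tangent spaces from noiseless samples, without transversality. Like us, they rely on thin slabs and on a bound for the number of local sheets. Boricaud and Buet \cite{BB} estimate the varifold of a piecewise smooth set from noiseless samples, in bounded Lipschitz distance. These results do not cover arbitrary Wasserstein perturbations, and ours do not imply theirs. Wasserstein contamination has been studied for other statistical problems \cite{LL,CD}. We know of no improvement of \eqref{eq:old}, and of no lower bound for the estimation of $\muc$.

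\paragraph{Our contributions.}
We first prove the conjecture (Proposition \ref{prop:reach}). We then keep the estimator $\check\nu$ and replace the square-root term of \eqref{eq:old} by $w/r$, at the price of writing $\lambda_0^{2r}$ for $\lambda_0^r$ (Theorem \ref{th:cov}). The resulting rate is sharp for $\check\nu$ (Proposition \ref{prop:covsharp}), but it is not the best possible when $p>1$. Our main result is that the minimax rate is
\[
w^{\alpha_p},\qquad\text{where}\qquad \alpha_p=\min\Big(\frac12,\ \frac{2}{2p+1}\Big)
\]
(Theorems \ref{th:main} and \ref{th:lower}). The exponents compare as follows.
\begin{center}
\begin{tabular}{l|c|c|l}
Result & Exponent of $w$ & $d=p=2$ & Self-intersections\\ \hline
\cite[Theorem 4.14]{T} & $1/(p(d+1)+2)$ & $1/8$ & no tangency, $\mu_0(\lambda_0^r)=O(r)$\\
Theorem \ref{th:cov} & $1/(p+1)$ & $1/3$ & no tangency\\
Theorem \ref{th:main} & $\alpha_p$ (optimal) & $2/5$ & arbitrary
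\end{tabular}
\end{center}
The two terms of $\alpha_p$ have different causes. Ripples of height $w$ tilt the tangent planes by $w^{1/2}$. Besides, a small amount of mass can pass from one branch to another through a crossing. This is cheap in $\R^n$ and expensive after lifting, and it is the dominant effect when $p>3/2$.

The optimal estimator is a minimum distance estimator, in the spirit of \cite{DL}, over a convex set of measures that can slide along their own planes. This condition is a finite-difference relative of the one defining curvature varifolds \cite{H}. For a point cloud, the estimator is a linear program whose size is polynomial for fixed $n$. Its distance-to-measure approximates the distance to $\Mc$ at the optimal rate $w^{p/(2p+d)}$ (Theorem \ref{th:dtm}). If there is no tangency, this yields the homology of $\Mo$.

\paragraph{Outline.}
Sect.~\ref{sec:prelim} describes the model and the local geometry. Sect.~\ref{sec:reach} deals with crossings and the normal reach, and Sect.~\ref{sec:cov} with local covariance matrices. The minimax rate is obtained in Sect.~\ref{sec:opt}, which does not use Sect.~\ref{sec:cov} except for Proposition \ref{prop:covsharp}. Sect.~\ref{sec:topo} contains the topological consequences.

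\paragraph{Notations and constants.}
The letters $c,C,K,N,L,r_*,r_0,\theta_0,w_0$ denote positive constants that depend only on the parameters $n,d,p,\gamma,\rho,L_0,f_{\min},f_{\max}$ of the model. The values of $c$ and $C$ may change from line to line. In some proofs we choose a small constant $\kappa$; until it is fixed, $c$ and $C$ do not depend on it. Closed balls are written $\B(x,r)$. If $Y$ is a subset of a $d$-plane $T$, then $|Y|$ is its Lebesgue measure and $Y^t$ its open $t$-neighborhood in $T$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and hypotheses}
We use the model of \cite{T}. Fix $1\le d<n$, $p\in[1,\infty)$ and $\gamma>0$. Let $\Mo$ be a compact $\mathcal C^2$-manifold of dimension $d$, without boundary and possibly disconnected. Let $u\colon\Mo\to\R^n$ be a $\mathcal C^2$-immersion and $\mu_0$ a probability measure on $\Mo$. We put $\M=u(\Mo)$ and $\mu=u_*\mu_0$. The induced geodesic distance is $d_{\Mo}$. For $x_0\in\Mo$, we write $x=u(x_0)$.

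Let $\G$ be the set of linear $d$-planes. We identify a plane with its orthogonal projection, and use the operator norm $\|\cdot\|$. The tangent plane at $x_0$ is $P_{x_0}\in\G$. The \emph{lift space} is $\R^n\times\mathrm M(\R^n)$, with the norm $(|x|^2+\gamma^2\|A\|_{\mathrm F}^2)^{1/2}$, and $\Wg$ is its $p$-Wasserstein distance. We identify $(y,P)\in\R^n\times\G$ with the point $(y,P/(d+2))$ of the lift space. Distances in $\R^n\times\G$ are then comparable to $|y-y'|+\|P-P'\|$. The projection onto $\R^n$ is denoted $\pr$. The map $x_0\mapsto\check x=(x,P_{x_0})$ sends $\Mo$ to $\Mc$ and $\mu_0$ to $\muc$.

The \emph{normal reach} and its sublevel sets are
\[
\lambda_0(x_0)=\inf\{|x-y| : y_0\ne x_0,\ P_{y_0}(x-y)=0\},\qquad \lambda_0^r=\{\lambda_0\le r\}.
\]
The hypotheses of \cite{T} are the following.
\hyp{1}{Distinct points of $\Mo$ with the same image have distinct tangent planes.}
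\hyp{2}{The second fundamental form has operator norm at most $\rho$ everywhere.}
\hyp{3}{The measure $\mu_0$ has an $L_0$-Lipschitz density with values in $[f_{\min},f_{\max}]\subset(0,\infty)$.}
\hyp{4}{One has $\mu_0(\lambda_0^r)=O(r)$ as $r\to0$.}
\noindent
We always assume Hypotheses 2 and 3, and we denote by $\mathfrak M$ the class of triples $(\Mo,u,\mu_0)$ that satisfy them. Hypothesis 1 is assumed only where stated. Hypothesis 4 is never assumed.

\subsection{Sheets}
We use the local graph representation of Langer \cite{La}; see \cite[Theorem 2.6 and Lemma 2.2]{Br} for all dimensions. It applies because $\Mo$ has volume at most $1/f_{\min}$.

\begin{lemma}\label{lem:graph}
There is $r_*\le\min(1,1/\rho)$ with the following property. For $x_0\in\Mo$, let $U(x_0)$ be the component of $x_0$ in $\{y_0:|P_{x_0}(y-x)|<r_*\}$. Then $u$ maps $U(x_0)$ diffeomorphically onto a graph $\{x+\xi+g(\xi):\xi\in P_{x_0},\,|\xi|<r_*\}$. The map $g$ is $\mathcal C^2$, takes values in $P_{x_0}^\perp$, and satisfies $g(0)=0$, $Dg(0)=0$, $\|Dg\|\le\frac12$ and $\|D^2g\|\le C$.
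\end{lemma}

The set $U(x_0)$ contains the open geodesic ball of radius $r_*$ around $x_0$, and $d_{\Mo}(x_0,y_0)\le2|x-y|$ for $y_0\in U(x_0)$. Put $r_0=r_*/10$, and let $\Omega\subset\R^n$ have diameter at most $\ell\le r_0$. On $u^{-1}(\Omega)$, the relation $d_{\Mo}<r_*$ implies $d_{\Mo}\le2\ell$, so it is an equivalence relation. Its classes are the \emph{sheets over $\Omega$}. The sheet of $x_0$ is $U(x_0)\cap u^{-1}(\Omega)$.

\begin{lemma}\label{lem:sheets}
There are $N,K\ge1$ such that the following holds, for $\Omega$ and $\ell$ as above.
\begin{enumerate}
\item There are at most $N$ sheets over $\Omega$.
\item If $x_0,y_0,y_0'$ lie in one sheet, then $\|P_{x_0}-P_{y_0}\|\le K\ell$ and $|(I-P_{x_0})(y-y')|\le K\ell|y-y'|$.
\item Every ball of radius $t$ has $\mu$-mass at most $Ct^d$. For $t\le1$, we have $\mu_0\{y_0\in U(x_0):|y-x|\le t\}\ge ct^d$.
\item For $0\le t\le r\le r_0$, we have $\mu_0\{y_0\in U(x_0):\big||y-x|-r\big|\le t\}\le Cr^{d-1}t$.
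\item For $r\le r_0/2$, we have $\lambda_0(x_0)\le r$ if and only if there are at least two sheets over $\B(x,r)$.
\item If $T\in\G$ and $\|T-P_{x_0}\|\le\frac15$, then $T\circ u$ is a chart on $U(x_0)$, whose image contains the ball of radius $r_*/2$ around $Tx$. In this chart, the first two derivatives of $u$ are bounded by $C$, and $\mu_0$ has a locally $C$-Lipschitz density with values in $[c,C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct sheets are at geodesic distance at least $r_*$, and geodesic balls of radius $r_*/2$ have mass at least $c$. This gives Point 1. Points 2 and 3 follow from Lemma \ref{lem:graph} and Point 1. For Point 4, use polar coordinates in $\xi$: along each ray, $|\xi+g(\xi)|$ has derivative at least $\frac12$.

If $y_0\neq x_0$ and $P_{y_0}(x-y)=0$, then $x_0\notin U(y_0)$, so $d_{\Mo}(x_0,y_0)\ge r_*$. The infimum defining $\lambda_0(x_0)$ is thus taken over a compact set, and $\lambda_0(x_0)\le r$ produces a second sheet. Conversely, a second sheet over $\B(x,r)$ is compact, and open in $u^{-1}(\B(x,r))$. Its closest point to $x$ is a local minimizer of $|u-x|^2$ on $\Mo$, so $\lambda_0(x_0)\le r$. This proves Point 5.

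For Point 6, note that $\xi\mapsto T(\xi+g(\xi))$ differs from $\xi\mapsto\xi$ by a map with Lipschitz constant at most $\frac15+\frac1{10}$, and has bounded second derivatives.
\end{proof}

\section{Crossings and the normal reach}\label{sec:reach}
Two sheets that make an angle can be close to each other only near a hypersurface. The next lemma quantifies this, and does not require them to be transverse. Put $\Lambda=20K$.

\begin{lemma}\label{lem:cross}
Let $S,S'$ be sheets over a set of diameter at most $\ell\le r_0$. Let $a_0\in S$ and $b_0\in S'$ satisfy $\phi:=\|P_{a_0}-P_{b_0}\|\ge\Lambda\ell$, and let $T\in\G$ satisfy $\|T-P_{a_0}\|\le\frac1{10}$. For $\delta>0$, put
\[
Y=\{Tx: x_0\in S,\ |x-y|\le\delta\text{ for some }y_0\in S'\}.
\]
Then $|Y^t\cap B|\le C(\delta/\phi+t)R^{d-1}$ for every $t>0$ and every ball $B\subset T$ of radius $R$.
\end{lemma}

\begin{proof}
The two planes have the same dimension, so there is a unit vector $v\perp P_{b_0}$ with $|P_{a_0}v|=\phi$. Put $e=P_{a_0}v/\phi$. Let $x_0,x_0'\in S$ be as in the definition of $Y$, and put $z=x-x'$. Note that $K\ell\le\phi/20\le1/20$. Lemma \ref{lem:sheets} Point 2, applied to $S'$ and then to $S$, gives
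\[
|\langle v,z\rangle|\le2\delta+K\ell(|z|+2\delta),\qquad |\langle v,z\rangle-\phi\langle e,z\rangle|\le K\ell|z|.
\]
Hence $|\langle e,z\rangle|\le3\delta/\phi+0.1|z|$. Also $|z-Tz|\le0.15|z|$, so that $|\langle e,Tz\rangle|\le3\delta/\phi+0.3|Tz|$. The difference $\zeta$ of two points of $Y^t$ therefore satisfies
\[
|\langle e,\zeta\rangle|\le3\delta/\phi+3t+0.3|\zeta|.
\]
If $\zeta$ is parallel to $Te$, the left side is at least $0.9|\zeta|$. So each line parallel to $Te$ meets $Y^t$ in a set of diameter at most $5(\delta/\phi+t)$. Fubini's theorem concludes.
\end{proof}

Under Hypothesis 1, compactness provides $\Theta\in(0,1]$ such that
\[
d_{\Mo}(x_0,y_0)\ge r_*\quad\Longrightarrow\quad\max\big(|x-y|,\|P_{x_0}-P_{y_0}\|\big)\ge\Theta .
\]

\begin{proposition}\label{prop:reach}
Hypotheses 1, 2 and 3 imply Hypothesis 4. More precisely, $\mu_0(\lambda_0^r)\le Cr/\Theta^2$ for all $r>0$.
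\end{proposition}

\begin{proof}
Put $\ell=\min(r_0,\Theta/\Lambda)$, so that $\ell\ge c\Theta$. We may assume $r\le\ell/4$, since the bound is otherwise trivial. By Lemma \ref{lem:sheets} Point 3, we can cover $\M$ by $C\ell^{-d}$ balls $\B(z_i,\ell/4)$. Let $x_0\in\lambda_0^r$ with $x\in\B(z_i,\ell/4)$. By Point 5, $x$ is within distance $r$ of the image of another sheet over $\B(z_i,\ell/2)$. The tangent planes of distinct sheets over this ball differ by at least $\Theta\ge\Lambda\ell$. Apply Lemma \ref{lem:cross} with $T=P_{a_0}$ and $\delta=t=r$. Each pair of sheets contributes a mass at most $Cr\ell^{d-1}/\Theta$, and there are at most $CN^2\ell^{-d}$ pairs.
\end{proof}

\section{Tangent space estimation by local covariance matrices}\label{sec:cov}
For $r>0$ and $y$ in the support of a probability measure $\nu$, the \emph{normalized local covariance matrix} is
\[
\Sig_\nu(y)=\frac{1}{r^2\,\nu(\B(y,r))}\int_{\B(y,r)}(y'-y)^{\otimes2}\dd\nu(y').
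\]
Its Frobenius norm is at most $1$. The estimator $\check\nu$ is the image of $\nu$ under $y\mapsto(y,\Sig_\nu(y))$. We use the following consistency result \cite[Proposition 4.1]{T}:
\begin{equation}\label{eq:consistency}
\big\|\Sig_\mu(x)-\tfrac1{d+2}P_{x_0}\big\|_{\mathrm F}\le Cr\qquad\text{if } r<\min\big(\lambda_0(x_0),\tfrac1{2\rho}\big).
\end{equation}
The square root in \eqref{eq:old} comes from a bound that holds at every point. A perturbation cannot be that harmful at many points at once. The next result makes this precise, and answers the question of \cite{ET} when the error is measured in mean.

\begin{proposition}\label{prop:covstab}
Let $r\le r_0/4$, and let $\pi$ be a coupling of $\mu_0$ and $\nu$ with $\int|x-y|^p\dd\pi(x_0,y)\le w^p$. Then
\[
\int_{\{\lambda_0(x_0)>2r\}}\|\Sig_\mu(x)-\Sig_\nu(y)\|_{\mathrm F}^p\dd\pi(x_0,y)\le C(w/r)^p.
\]
\end{proposition}

\begin{proof}
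Call $x_0$ \emph{good} if $\lambda_0(x_0)>2r$. There is then a single sheet over $\B(x,2r)$. Write $\Delta=\|\Sig_\mu(x)-\Sig_\nu(y)\|_{\mathrm F}\le2$ and $\sigma=|x-y|$. The pairs with $\sigma>r/4$ have mass at most $(4w/r)^p$, so we consider only pairs with $x_0$ good and $\sigma\le r/4$.

Let $k(z)=1_{\{|z|\le r\}}(1,r^{-2}z^{\otimes2})$. Since $\mu(\B(x,r))\ge cr^d$ and $\|\Sig_\nu(y)\|_{\mathrm F}\le1$, we have
\[
\Delta\le Cr^{-d}\int|k(x'-x)-k(y'-y)|\dd\pi(x_0',y').
\]
Put $\sigma'=|x'-y'|$ and $\beta=\big||x'-x|-r\big|$. If $\sigma'\le r/4$, the integrand vanishes unless $|x'-x|\le2r$, and it is at most
\[
C(\sigma+\sigma')/r+C1_{\{\beta\le2\sigma\}}+C1_{\{\beta\le2\sigma'\}}.
\]
By Lemma \ref{lem:sheets} Points 3 and 4, the terms involving $\sigma$ contribute at most $C\sigma/r$. Thus $\Delta\le C(\sigma/r+I_1+I_2+\min(1,I_3))$, where the following quantities depend only on $x_0$:
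\begin{align*}
I_1&=r^{-d}\int_{\{|x'-x|\le2r\}}(\sigma'/r)\dd\pi,\qquad
I_2=r^{-d}\,\pi\{\sigma'\le r/4,\ \beta\le2\sigma'\},\\
I_3&=r^{-d}\,\pi\{\sigma'>r/4,\ x'\text{ or }y'\text{ lies in }\B(x,2r)\}.
\end{align*}

\step{Terms $I_1$ and $I_3$.}
Jensen's inequality gives $I_1^p\le Cr^{-d}\int_{\{|x'-x|\le2r\}}(\sigma'/r)^p\dd\pi$. By Fubini's theorem and Point 3, $\int I_1^p\dd\mu_0\le C(w/r)^p$. In the same way,
\[
\int\min(1,I_3)^p\dd\mu_0\le\int I_3\dd\mu_0\le C\pi\{\sigma'>r/4\}\le C(w/r)^p .
\]

\step{Term $I_2$.}
For good $x_0$, Point 4 gives $\mu_0\{\beta\le t\}\le C_1r^{d-1}t$ when $t\le r/2$. In particular $I_2\le C_1/2$. Take $t=rI_2/(2C_1)$. The pairs with $\beta\le t$ contribute at most $I_2/2$ to $I_2$. The other pairs counted in $I_2$ satisfy $2\sigma'>t$, that is, $I_2<4C_1\sigma'/r$. Therefore
\[
I_2^p\le Cr^{-d}\int_{\{\sigma'\le r/4,\ \beta\le2\sigma'\}}(\sigma'/r)^{p-1}\dd\pi .
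\]
Now fix $(x_0',y')$ with $\sigma'\le r/4$. A good $x_0$ with $\beta\le2\sigma'$ is in the same sheet as $x_0'$, hence in $U(x_0')$. By Point 4 at $x_0'$, these points $x_0$ have mass at most $Cr^{d-1}\sigma'$. So the integral of $I_2^p$ over the good points is at most $C(w/r)^p$.
\end{proof}

\begin{theorem}\label{th:cov}
Let $(\Mo,u,\mu_0)\in\mathfrak M$ and $\Wp(\mu,\nu)\le w$. For every $r>0$,
\[
\Wg(\check\nu,\muc)\le C\Big(\mu_0(\lambda_0^{2r})^{1/p}+r+\frac wr\Big)+w .
\]
Under Hypothesis 1, if $0<w\le1$, the choice $r=w^{p/(p+1)}$ gives $\Wg(\check\nu,\muc)\le C\Theta^{-2/p}w^{1/(p+1)}$.
\end{theorem}

\begin{proof}
Take $\pi$ as in Proposition \ref{prop:covstab}, and couple $\check x$ with $(y,\Sig_\nu(y))$. The positions contribute at most $w$. The matrices differ by at most $2$, which settles the case $r>r_0/4$ and the points of $\lambda_0^{2r}$. For the other points, use \eqref{eq:consistency} and Proposition \ref{prop:covstab}. The last claim follows from Proposition \ref{prop:reach}.
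\end{proof}

If $u$ is an embedding, then $\lambda_0^{2r}$ is empty for small $r$, and $r=\sqrt w$ gives the rate $\sqrt w$ for every $p$.

\section{Optimal estimation of the lifted measure}\label{sec:opt}

\subsection{Sliding measures}
Fix a finite set $\mathcal T\subset\G$ such that every plane is within $\frac1{100}$ of an element of $\mathcal T$.

\begin{definition}\label{def:sliding}
A probability measure $V$ on $\R^n\times\G$ is \emph{$(L,h)$-sliding} if, for all $T\in\mathcal T$ and $v\in T$ with $|v|\le1/L$, there is a measure $\omega_{T,v}$ on pairs $((y,P),(y',P'))$ such that:
\begin{enumerate}
\item[(a)] its first marginal is the restriction of $V$ to $\{\|P-T\|\le\frac1{10}\}$, and its second marginal is at most $(1+L|v|)V$;
\item[(b)] it is carried by pairs that satisfy
\[
|T(y'-y)-v|\le h,\qquad|(I-P)(y'-y)|\le L|v|^2+h,\qquad\|P'-P\|\le L|v|+h .
\]
\end{enumerate}
\end{definition}

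These conditions are linear in $V$ and the $\omega_{T,v}$. For $\|P-T\|\le\frac1{10}$, let $v_P$ be the vector of $P$ with $Tv_P=v$. Then $|v|\le|v_P|\le2|v|$, and (b) implies
\begin{equation}\label{eq:slide}
|y'-y-v_P|\le C(L|v|^2+h).
\end{equation}

\begin{lemma}\label{lem:true}
There is $L\ge1$ such that $\muc$ is $(L,0)$-sliding for every member of $\mathfrak M$. If a Borel map of $\R^n\times\G$ to itself moves each coordinate by at most $w\le\frac1{10}$, then the image of $\muc$ is $(L,3w)$-sliding.
\end{lemma}

\begin{proof}
Let $G=\{x_0:\|P_{x_0}-T\|\le\frac15\}$, and let $v\in T$ with $|v|\le c$. For $x_0\in G$, let $F(x_0)$ be the point of $U(x_0)$ with coordinate $Tx+v$ in the chart of Lemma \ref{lem:sheets} Point 6. If $F(x_0)=F(y_0)$, then $d_{\Mo}(x_0,y_0)\le C|v|<r_*$ and $Tx=Ty$, so $x_0=y_0$. Thus $F$ is injective. It is locally a translation in charts where the density is Lipschitz and bounded below. Hence $F_*(\mu_0|_G)\le(1+C|v|)\mu_0$.

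For $L$ large, Taylor's formula shows that the lifts of $x_0$ and $F(x_0)$ satisfy (b) with $h=0$, and that $|u(F(x_0))-x|\le1$. Their images under the given map then satisfy (b) with $h=3w$. To define $\omega_{T,v}$, push forward $\mu_0$, restricted to the points whose moved plane is within $\frac1{10}$ of $T$. These points lie in $G$.
\end{proof}

We fix this value of $L$ from now on.

\begin{definition}
A \emph{fit} of $\nu$ at noise level $w$ is an $(L,4w)$-sliding measure $V$ such that $\Wp(\pr_*V,\nu)\le2w$.
\end{definition}

If $\Wp(\mu,\nu)\le w$, then $\muc$ is a fit, so fits exist. Suppose in addition that $\nu$ has $k$ atoms and no other mass, and that $w\le w_0$. Then a fit can be found by linear programming, as follows. By Lemma \ref{lem:sheets} Point 3, $\M$ lies within distance $1$ of the atoms. Let $\mathcal Z$ be the product of a $w$-net of this neighborhood and a $w$-net of $\G$. The unknowns are:
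\begin{itemize}
\item a probability measure $V$ on $\mathcal Z$;
\item a transport plan from $\pr_*V$ to $\nu$, of cost at most $(2w)^p$;
\item measures $\omega_{T,v}$ on $\mathcal Z^2$ satisfying (a) and (b) with $h=3w$, for $v$ in a cubic lattice of $T$ of mesh $w/d$.
\end{itemize}
The program is feasible by Lemma \ref{lem:true}, applied to the rounding of $\muc$ to $\mathcal Z$. Every solution is $(L,4w)$-sliding, as one sees by rounding the coordinates of $v$ towards zero. The size of the program is at most $Ck^2w^{-C}$.

Any fit satisfies $\Wp(\mu,\pr_*V)\le3w$. Up to replacing $4w$ by $w$, we may therefore work under the following assumption until the end of Subsect.~\ref{subsec:approx}:
\begin{equation}\label{eq:standing}
V\text{ is }(L,w)\text{-sliding},\qquad\Wp(\mu,\pr_*V)\le w .
\end{equation}
We fix a coupling $\pi$ of $\mu_0$ and $V$ with $\int\sigma^p\dd\pi\le w^p$, where $\sigma(x_0,y,P)=|x-y|$.

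\subsection{Anchors}
A \emph{$(\delta,\theta)$-anchor} of $(y,P)$ is a point $x_0\in\Mo$ with $|x-y|\le\delta$ and $\|P_{x_0}-P\|\le\theta$. We show that a point without an anchor can be slid away from $\M$, so that such points carry little mass.

\begin{lemma}\label{lem:anchor}
For $0<\delta\le\theta^2\le1$, the points without a $(\delta,\theta)$-anchor have $V$-mass at most $C(w/\delta)^p$.
\end{lemma}

\begin{proof}
Put $s=\kappa\delta/\theta$ and $\delta'=\kappa^2\delta$. Then $s\le\kappa\theta$ and $s^2\le\delta'=\kappa s\theta$. We may assume $w\le\delta'$, since otherwise the claim is trivial. Fix $T\in\mathcal T$, and a point $(y,P)$ without an anchor such that $\|P-T\|\le\frac1{10}$. Call $v\in T\cap\B(0,s)$ \emph{blocked} if some $(y',P')$ satisfying (b) has $\dist(y',\M)\le\delta'$.

Choose a base point $a_0$ in each sheet over $\B(y,Cs)$. If $v$ is blocked, then $y+v_P$ is within $C\delta'$ of the image of one of these sheets, by \eqref{eq:slide}. For this sheet, Lemma \ref{lem:sheets} Point 2 gives
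\begin{equation}\label{eq:blocked}
|(I-P_{a_0})(y+v_P-a)|\le C\delta'.
\end{equation}
Suppose that $\|P_{a_0}-P\|\le\theta/2$. Then $|(I-P_{a_0})(y-a)|\le C\delta'+\theta s\le C\kappa\delta$. The point $b_0\in U(a_0)$ with coordinate $\xi=P_{a_0}(y-a)$ satisfies $|b-y|\le C\kappa\delta+Cs^2$ and $\|P_{b_0}-P\|\le\theta/2+Cs$. For small $\kappa$ it is an anchor, a contradiction.

Hence the linear map $v\mapsto(I-P_{a_0})v_P$ has norm at least $\theta/2$, and \eqref{eq:blocked} confines $v$ to a slab of width $C\delta'/\theta=C\kappa s$. So the blocked vectors lie in $N$ such slabs. Let $\mathcal N$ be a $\kappa s$-net of $T\cap\B(0,s)$ with at most $C\kappa^{-d}$ points, chosen independently of $(y,P)$. If all its points were blocked, then $N$ slabs of width $C\kappa s$ would cover the ball. We fix $\kappa$ so small that this is impossible.

For fixed $T$ and $v\in\mathcal N$, consider the points near $T$ for which $v$ is not blocked. By (a), their $V$-mass is at most $2V\{\dist(y',\M)>\delta'\}\le2(w/\delta')^p$. Summing over $T$ and $v$ gives the result.
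\end{proof}

\subsection{Comparison at one scale}
Let $\theta\le\theta_0$ be a power of $2$, where $\theta_0$ is a small power of $2$. For $z\in\theta\Z^n$, define
\[
\chi_z(y)=\prod_{i=1}^n\big(1-|y_i-z_i|/\theta\big)_+,\qquad\Omega_z=z+(-2\theta,2\theta)^n .
\]
The $\chi_z$ form a partition of unity, and $\Omega_z$ has diameter $\ell=4\sqrt n\,\theta$. On $u^{-1}(\Omega_z)$, consider the equivalence relation generated by $\|P_{x_0}-P_{y_0}\|\le\Lambda\ell$. We call its classes \emph{clusters}. By Lemma \ref{lem:sheets}, a cluster $A$ is a union of at most $N$ sheets. Hence the set
\[
A^+=\{P\in\G:\|P-P_{x_0}\|\le2\theta\text{ for some }x_0\in A\}
\]
has diameter at most $C\theta$. For distinct clusters over $\Omega_z$, the sets $A^+$ are disjoint.

A \emph{cell} is a pair $j=(z,A)$. By Lemma \ref{lem:sheets} Point 3, there are at most $C\theta^{-d}$ cells. Since $\theta_0$ is small, we can choose $T_j\in\mathcal T$ within $\frac1{10}$ of every plane of $A^+$. Define
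\[
\Phi_j(y,P)=\chi_z(y)1_{A^+}(P),\qquad D(\theta)=\sum_j|\muc(\Phi_j)-V(\Phi_j)|,
\]
where $V(\Phi)=\int\Phi\dd V$. We have $\sum_j\Phi_j\le1$, with equality on $\Mc$. At any point, at most $2^n$ of the $\Phi_j$ are nonzero.

The next proposition is the main step. The mass of a cluster cannot be read from $\mu$ near a crossing with another cluster. We therefore discard the neighborhood of the crossings, and give extra weight to the adjacent points. Because $V$ slides, this changes the total only to second order.

\begin{proposition}\label{prop:key}
For every $\tau\in(0,1]$,
\[
D(\theta)\le C\Big(\tau^2+\frac w\theta\,\tau^{-1/p}+\Big(\frac w{\tau\theta^2}\Big)^p\Big).
\]
\end{proposition}

\begin{proof}
Put $s=\kappa\tau\theta$, $\delta=\kappa s\theta$ and $\beta=(w/\delta)^p$, with $\kappa\le1/(2L)$. Since $D(\theta)\le2$, we may assume $w\le\delta$.

\step{Step 1: The weights.}
For a cell $j=(z,A)$, let
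\[
Y_j=\{T_jx:x_0\in A,\ |x-x'|\le2\delta\text{ for some }x_0'\in u^{-1}(\Omega_z)\setminus A\}.
\]
Apply Lemma \ref{lem:cross} to at most $N^2$ pairs of sheets, for which $\phi\ge\Lambda\ell\ge\theta$. It gives $|Y_j^t\cap B|\le C(\kappa s+t)R^{d-1}$ for balls $B$ of radius $R$. We fix $\kappa$ so that $Y_j^{2\kappa s}$ fills at most half of each ball of radius $s$. The same bound with $R=C\theta$, together with Lemma \ref{lem:sheets} Point 6, shows that the set
\[
Z=\bigcup_{j=(z,A)}\{x_0\in A:T_jx\in Y_j^{3s}\}
\]
has mass $\mu_0(Z)\le C\theta^{-d}\cdot s\theta^{d-1}\le C\tau$.

Let $\eta\colon T_j\to[0,1]$ be $C/s$-Lipschitz, equal to $0$ on $Y_j^{\kappa s}$ and to $1$ outside $Y_j^{2\kappa s}$. Write $\avg_v$ for the average over $v\in T_j\cap\B(0,s)$. Then $\bar\eta(\xi)=\avg_v\eta(\xi+v)$ is at least $\frac12$. Define
\[
b_v(\xi)=\frac{(1-\eta(\xi))\,\eta(\xi+v)}{\bar\eta(\xi)},\qquad
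\psi_j(\xi)=\eta(\xi)+\avg_vb_v(\xi-v).
\]
These functions take values in $[0,3]$ and are $C/s$-Lipschitz. The function $b_v$ vanishes outside $Y_j^s$. The function $\psi_j$ is a multiple of $\eta$, so it vanishes on $Y_j^{\kappa s}$, and it equals $1$ outside $Y_j^{2s}$. Since $\avg_vb_v=1-\eta$, we have
\begin{equation}\label{eq:psi}
\psi_j(\xi)-1=\avg_v\big(b_v(\xi-v)-b_v(\xi)\big).
\end{equation}
Put $\Psi_j(y,P)=\Phi_j(y,P)\psi_j(T_jy)$ and $\Xi_j=\{(y,P):\Phi_j(y,P)>0,\ T_jy\in Y_j^{2s}\}$.

\step{Step 2: Comparison of the weighted masses.}
Call a triple $(x_0,y,P)$ \emph{regular} if $\sigma\le\delta$ and $(y,P)$ has a $(\delta,\theta)$-anchor $x_0'$. By Markov's inequality and Lemma \ref{lem:anchor}, the other triples have $\pi$-mass at most $C\beta$.

Take a regular triple, and $z$ with $\chi_z(x)+\chi_z(y)>0$. Then $|x-x'|\le2\delta\le\theta$, and both $x$ and $x'$ lie in $\Omega_z$. Let $j$ and $j'$ be the cells over $z$ that contain $x_0$ and $x_0'$. Among the cells over $z$, only $\Phi_j$ can be nonzero at $\check x$, and only $\Phi_{j'}$ at $(y,P)$. There are two cases.
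\begin{itemize}
\item If $j\ne j'$, then $T_jx\in Y_j$ and $T_{j'}y\in Y_{j'}^{\kappa s}$. So $\Psi_j(\check x)=\Psi_{j'}(y,P)=0$.
\item If $j=j'$, then $\Psi_j(\check x)-\Psi_j(y,P)=\chi_z(x)\psi_j(T_jx)-\chi_z(y)\psi_j(T_jy)$. In absolute value, this is at most $C\sigma/\theta+C1_Z(x_0)\sigma/s$.
\end{itemize}
Summing over $z$ and using H\"older's inequality, we get
\begin{equation}\label{eq:step2}
\sum_j|\muc(\Psi_j)-V(\Psi_j)|\le C\Big(\beta+\frac w\theta+\frac ws\,\tau^{1-1/p}\Big).
\end{equation}
In both cases, $(y,P)\in\Xi_{j'}$ implies $x_0\in Z$. Hence we also have
\begin{equation}\label{eq:Xi}
\sum_jV(\Xi_j)\le C(\tau+\beta).
\end{equation}

\step{Step 3: Effect of the weights.}
Fix $j=(z,A)$ and $v\in T_j\cap\B(0,s)$. Let $f,f'$ be the functions $b_v$ and $b_v(\cdot-v)$, in either order. Then $f'(\xi+v')=f(\xi)$ for $v'=v$ or $v'=-v$, and both functions vanish outside $Y_j^{2s}$. Let $E$ be the set of points without a $(\theta,\theta)$-anchor. By Lemma \ref{lem:anchor}, $V(E)\le C\beta$.

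Consider a pair satisfying (b) for $(T_j,v')$, with $(y,P)\in\Xi_j\setminus E$. The anchor of $(y,P)$ lies over $\Omega_z$, and it belongs to $A$ because $P\in A^+$. Since $\|P'-P\|\le Ls+w\le\theta$, we get $P'\in A^+$. Moreover $|y'-y|\le Cs$ and $|T_j(y'-y)-v'|\le w$. Therefore
\[
\Phi_j(y,P)f(T_jy)\le\Phi_j(y',P')f'(T_jy')+C(\tau+w/s).
\]
Integrate against $\omega_{T_j,v'}$ and use (a):
\[
V(\Phi_j\cdot f\circ T_j)\le(1+Ls)\,V(\Phi_j\cdot f'\circ T_j)+C(\tau+w/s)V(\Xi_j)+CV(\Phi_j1_E).
\]
The term $Ls\,V(\Phi_j\cdot f'\circ T_j)$ is at most $C\tau V(\Xi_j)$. The inequality holds for both orders of $f$ and $f'$. So \eqref{eq:psi}, \eqref{eq:Xi} and $w\le s$ give
\begin{equation}\label{eq:step3}
\sum_j|V(\Psi_j)-V(\Phi_j)|\le C(\tau+w/s)(\tau+\beta)+C\beta\le C\Big(\tau^2+\frac w\theta+\beta\Big).
\end{equation}
The measure $\muc$ also satisfies \eqref{eq:standing}, and the weights do not depend on $V$. So \eqref{eq:step3} holds for $\muc$ too. Adding these two bounds to \eqref{eq:step2} proves the proposition.
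\end{proof}

\subsection{An approximation theorem}\label{subsec:approx}
We now build a transport plan scale by scale. The next lemma adapts the dyadic matching of \cite{DSS,WB} to our overlapping cells.

\begin{lemma}\label{lem:match}
If $\theta_1\le\theta_0$ is a power of $2$, then
\[
\Wg^p(\muc,V)\le C\Big(w^p+\theta_1^p+\sum_{\theta_1\le\theta\le\theta_0}\theta^pD(\theta)\Big),
\]
where the sum runs over powers of $2$.
\end{lemma}

\begin{proof}
Let $\tilde V$ be the image of $\pi$ under the map sending $(x_0,y,P)$ to $(y,P)$ if $\sigma\le1$, and to $\check x$ otherwise. Then $\Wg(V,\tilde V)\le Cw$. The quantities $\tilde D$ defined with $\tilde V$ satisfy $\tilde D(\theta)\le D(\theta)+2w^p$. Call \emph{regions} the connected components of the open $2$-neighborhood of $\M$. They have diameter at most $C$, because $\M$ is covered by $C$ unit balls. The measures $\mu$ and $\pr_*\tilde V$ give the same mass to each region, and the cube of each cell lies in one region.

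Let $j=(z,A)$ be a cell at scale $\theta<\theta_0$, and let $z'\in2\theta\Z^n$ satisfy $\chi_{z'}(z)>0$. Here primes refer to the scale $2\theta$. Then $\Omega_z\subset\Omega_{z'}$, the cluster $A$ lies in a unique cluster $A'$ over $\Omega_{z'}$, and $A^+\subset A'^+$. For $j'=(z',A')$, put $q(j,j')=\chi_{z'}(z)$, and put $q=0$ for all other pairs of cells. Multilinear interpolation gives $\chi_{z'}=\sum_z\chi_{z'}(z)\chi_z$. Hence
\[
\sum_{j'}q(j,j')=1,\qquad\Phi_{j'}\ge\sum_jq(j,j')\Phi_j,
\]
and the inequality is an equality on $\Mc$.

At scale $\theta_1$, give the measures $\Phi_j\muc$ and $\Phi_j\tilde V$ to the cell $j$. In each cell, couple as much of the two measures as possible. Pass what remains to the cells of the next scale, in the proportions $q(j,j')$. In addition, give $(\Phi_{j'}-\sum_jq(j,j')\Phi_j)\tilde V$ to the cell $j'$. Repeat up to the scale $\theta_0$. The part of $\tilde V$ introduced up to a given scale is $(\sum_j\Phi_j)\tilde V\le\tilde V$, so this defines a partial transport plan.

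By induction, the two measures received by a cell $j$ of scale $\theta$ are carried by $\{\Phi_j>0\}$, which has diameter at most $C\theta$. Their masses differ by $\muc(\Phi_j)-\tilde V(\Phi_j)$. So the mass of $\muc$ still uncoupled after the scale $\theta$ is at most $\tilde D(\theta)$. The cost is thus at most $C\theta_1^p$ at the scale $\theta_1$, and at most $C\theta^p\tilde D(\theta)$ at the scale $2\theta$. After the scale $\theta_0$, the uncoupled parts of $\muc$ and $\tilde V$ have the same mass over each region. Coupling them region by region costs at most $C\tilde D(\theta_0)\le C\theta_0^p\tilde D(\theta_0)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $(\Mo,u,\mu_0)\in\mathfrak M$ and $0<w\le w_0$. Let $\nu$ be any probability measure with $\Wp(\mu,\nu)\le w$. Then every fit $V$ of $\nu$ at noise level $w$ satisfies
\[
\Wg(V,\muc)\le Cw^{\alpha_p},\qquad\alpha_p=\min\Big(\frac12,\frac2{2p+1}\Big).
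\]
\end{theorem}

\begin{proof}
We work under \eqref{eq:standing}. Let $\theta_1$ be the power of $2$ in $[\sqrt w,2\sqrt w)$. For $\theta_1\le\theta\le\theta_0$, apply Proposition \ref{prop:key} with
\[
\tau=\max\Big((w/\theta)^{\frac p{2p+1}},\ (w/\theta^2)^{\frac p{p+2}}\Big)\le1 .
\]
Its last two terms are then at most $\tau^2$. With $q=2p/(2p+1)$, we obtain
\[
\theta^pD(\theta)\le C\theta^{p-q}w^q+C\theta^p(w/\theta^2)^{\frac{2p}{p+2}}.
\]
Since $p>q$, the first terms sum to at most $Cw^q$. If $p<2$, the exponent of $\theta$ in the second terms is $p(p-2)/(p+2)<0$. Their sum is then controlled by the term $\theta=\theta_1$, and is at most $Cw^{p/2}$. If $p\ge2$, we use $w/\theta^2\le1$ and $2p/(p+2)\ge q$ to bound them by $C\theta^{p-2q}w^q$. As $p>2q$, their sum is at most $Cw^q$. Lemma \ref{lem:match} now gives $\Wg^p(\muc,V)\le C(w^{p/2}+w^q)$.
\end{proof}

The lifted measure of any member of $\mathfrak M$ is sliding. So lifting is H\"older continuous on the whole class, tangencies included.

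\begin{corollary}
If two members of $\mathfrak M$ satisfy $\Wp(\mu,\mu')\le w_0$, then $\Wg(\muc,\muc')\le C\,\Wp(\mu,\mu')^{\alpha_p}$.
\end{corollary}

\subsection{Lower bounds}\label{subsec:lower}
In this subsection, $\rho,L_0,f_{\max}$ are large enough and $f_{\min}$ is small enough, in terms of $d$, for the examples below to belong to $\mathfrak M$. All the examples lie in $\R^{d+1}\subset\R^n$. The minimax error is
\[
\mathcal R(w)=\inf_{\hat V}\ \sup\big\{\Wg(\hat V(\nu),\muc):(\Mo,u,\mu_0)\in\mathfrak M,\ \Wp(\mu,\nu)\le w\big\},
\]
where $\hat V$ runs over all maps from probability measures on $\R^n$ to probability measures on the lift space.

\begin{theorem}\label{th:lower}
For $0<w\le w_0$, we have $cw^{\alpha_p}\le\mathcal R(w)\le Cw^{\alpha_p}$. The lower bound still holds for the subclass of immersions that are self-transverse with at most double points.
\end{theorem}

\begin{proof}
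The upper bound is Theorem \ref{th:main}. If two members of the class satisfy $\Wp(\mu,\mu')\le w$, the observation $\nu=\mu$ is compatible with both. Hence $\mathcal R(w)\ge\frac12\Wg(\muc,\muc')$. We give two such pairs. The first is a perturbation of the kind used in \cite{AL}.

\step{Example 1: Ripples.}
Let $\mu_0$ be uniform on the unit sphere $\mathbb S^d$. Compare the inclusion with the embedding $u'(x)=(1+g(x))x$, where $g(x)=h^2\sin(x_1/h)$ and $h$ is small. The $\mathcal C^2$-norm of $g$ is bounded independently of $h$, so the curvature of $u'$ and the Lipschitz constant of the new density are bounded too. Clearly $\Wp(\mu,\mu')\le h^2$.

On the lifted round sphere we have $Py=0$. So any point $(y,P)$ is at distance at least $c|Py|$ from it. For a unit vector $e$ tangent to $\mathbb S^d$ at $x$, we have $\langle du'(e),u'(x)\rangle=(1+g)\partial_eg$. Hence $|Py|\ge c|\nabla g(x)|$ at the lift of $x$ by $u'$. As $|\nabla g|\ge ch$ on a set of mass at least $c$, we get $\Wg(\muc,\muc')\ge ch$. Taking $h=\sqrt w$ gives $\mathcal R(w)\ge c\sqrt w$.

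\step{Example 2: A leak through a crossing.}
Let $\Mo$ be the disjoint union of the unit spheres $S_\pm$ centered at $\pm\frac12e_{d+1}$, with the uniform measure. They cross transversally along a $(d-1)$-sphere $\Gamma\subset\{t=0\}$, where $t$ is the last coordinate of $\R^{d+1}$. For $s\le\frac14$, put $b(t)=\max(0,\min(t,s-t))$. Keep the immersion, and multiply the density by $1+b(t)$ on $S_+$ and by $1-b(-t)$ on $S_-$. By symmetry, this gives a probability measure $\mu_0'$, whose density is Lipschitz uniformly in $s$. The sphere $S_+$ has gained a mass at least $cs^2$. The lifts of $S_+$ and $S_-$ are at distance at least $c$, so $\Wg(\muc,\muc')\ge cs^{2/p}$.

The measures $\mu$ and $\mu'$ differ only on the band
\[
\Big\{\Big(\sqrt{1-(|t|-\tfrac12)^2}\;\omega,\ t\Big):\ |t|\le s,\ \omega\in\mathbb S^{d-1}\Big\},
\]
which lies in $S_+$ for $t\ge0$ and in $S_-$ for $t\le0$. They give it the same mass, at most $Cs$. On the band, under both measures, $\omega$ is uniform and independent of $t$. The two densities in $t$ are bounded below, and their primitives differ by at most $Cs^2$. So the monotone rearrangement in $t$, with $\omega$ fixed, moves points by at most $Cs^2$. This gives $\Wp^p(\mu,\mu')\le Cs^{2p+1}$. Taking $s=cw^{p/(2p+1)}$ gives $\mathcal R(w)\ge cw^{2/(2p+1)}$.
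\end{proof}

For $p>1$ we have $\alpha_p>1/(p+1)$. The next result shows that the gap is a feature of the estimator $\check\nu$, and not of our analysis.

\begin{proposition}\label{prop:covsharp}
Let $\mu$ be the uniform measure on the two spheres of Example 2. For all small enough $w,r>0$, there is $\nu$ with $\Wp(\mu,\nu)\le w$ and $\Wg(\check\nu,\muc)\ge cw^{1/(p+1)}$.
\end{proposition}

\begin{proof}
Suppose first that $r<\kappa w^{p/(p+1)}$, and put $m=\min(1,(w/2r)^p)$. Fix $\kappa$ so that every ball of radius $2r$ has mass at most $Cr\le m/2$. A maximal family of disjoint balls $\B(x_i,2r)$ centered on $\M$ has total mass at least $c$. So some subfamily has total mass in $[cm,m]$. Obtain $\nu$ by collapsing each ball of the subfamily to its center. Then $\Wp(\mu,\nu)\le2rm^{1/p}\le w$, and $\Sig_\nu$ vanishes at these centers. Hence $\Wg(\check\nu,\muc)\ge cm^{1/p}\ge cw^{1/(p+1)}$.

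If $r\ge\kappa w^{p/(p+1)}$, take $\nu=\mu$. The points $x$ within $r/2$ of $\Gamma$ have mass at least $cr$. For such a point, $\B(x,r)$ contains a cap of radius $r/2$ of each sphere, centered at a common point of $\Gamma$. Every unit vector $e\in\R^{d+1}$ has a projection of norm at least $c$ on one of the two tangent planes there. Hence $\langle e,\Sig_\mu(x)e\rangle\ge c$, and $\Sig_\mu(x)$ is at distance at least $c$ from the matrices of rank $d$. This gives $\Wg(\check\nu,\muc)\ge cr^{1/p}\ge cw^{1/(p+1)}$.
\end{proof}

\section{Topological inference with a fit}\label{sec:topo}
The \emph{distance-to-measure} \cite{CCM} of $V$, with parameter $m\in(0,1)$, is the function on the lift space given by
\[
\mathrm d_{V,m}(\zeta)^2=\min\Big\{\frac1m\int|\zeta-\zeta'|^2\dd V'(\zeta'):\ V'\le V\text{ has mass }m\Big\}.
\]
We compare it with the function $\mathrm d_{\Mc}=\dist(\cdot,\Mc)$.

\begin{theorem}\label{th:dtm}
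In the setting of Theorem \ref{th:main}, put $\epsilon=w^{p/(2p+d)}$ and $m=\epsilon^d$. Then
\[
\|\mathrm d_{V,m}-\mathrm d_{\Mc}\|_\infty\le C\epsilon .
\]
For the classes of Subsect.~\ref{subsec:lower}, no estimator of $\mathrm d_{\Mc}$ has a worst-case error smaller than $c\epsilon$.
\end{theorem}

\begin{proof}
Note that $(w/\theta^2)^p=m(\epsilon/\theta)^{2p}$. We use the coupling $\pi$ and the displacement $\sigma$ of Sect.~\ref{sec:opt}.

\step{Step 1: Lower bound on $\mathrm d_{V,m}$.}
Choose $C_1\ge1$ such that $\mathrm d_{\Mc}(y,P)\le\sigma+C_1$. Lemma \ref{lem:anchor} with $\delta=\theta^2$ gives $V\{\mathrm d_{\Mc}>\theta\}\le Cm(\epsilon/\theta)^{2p}$ for $\theta\le2C_1$. Since $2p>1$,
\[
\int(\mathrm d_{\Mc}-\epsilon)_+\dd V\le Cm\epsilon+\int_{\{\sigma>C_1\}}2\sigma\dd\pi\le Cm\epsilon+Cw^p\le Cm\epsilon .
\]
For any $V'\le V$ of mass $m$, we deduce that
\[
\frac1m\int|\zeta-\zeta'|\dd V'(\zeta')\ge\mathrm d_{\Mc}(\zeta)-\frac1m\int\mathrm d_{\Mc}\dd V'\ge\mathrm d_{\Mc}(\zeta)-C\epsilon .
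\]
Jensen's inequality gives $\mathrm d_{V,m}\ge\mathrm d_{\Mc}-C\epsilon$.

\step{Step 2: Upper bound on $\mathrm d_{V,m}$.}
Fix $x_0\in\Mo$ and $\ell\le r_0$, and put $\delta=\kappa\ell^2$. Call a sheet over $\B(x,\ell/2)$ \emph{steep} if one of its tangent planes differs from $P_{x_0}$ by at least $\Lambda\ell$. Let $G$ be the set of points of the sheet of $x_0$ whose image lies in $\B(x,\ell/4)$, at distance more than $2\delta$ from the images of all steep sheets. By Lemma \ref{lem:cross}, the last condition removes a mass at most $C\kappa\ell^d$. We fix $\kappa$ so that $\mu_0(G)\ge c\ell^d$ and $2\delta\le\ell/4$.

Suppose that a point of $G$ is coupled with $(y,P)$, that $\sigma\le\delta$, and that $(y,P)$ has a $(\delta,\ell)$-anchor. This anchor lies in a sheet that is not steep, so $(y,P)$ is within $C\ell$ of $\check x$. By Markov's inequality and Lemma \ref{lem:anchor},
\[
V(\B(\check x,C\ell))\ge c\ell^d-Cm(\epsilon/\ell)^{2p}.
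\]
This is at least $m$ when $\ell$ is a large constant times $\epsilon$. Hence $\mathrm d_{V,m}\le\mathrm d_{\Mc}+C\epsilon$.

\step{Step 3: Optimality.}
In Example 1, replace $g$ by a single smooth bump of height $h^2$ and width $h$. Then $\Wp(\mu,\mu')\le Ch^{2+d/p}$, and some point of $\Mc'$ is at distance at least $ch$ from $\Mc$. Take $h=c\epsilon$.
\end{proof}

By the stability theorem \cite{CSGO}, the barcodes of the sublevel sets of $\mathrm d_{V,m}$ are within bottleneck distance $C\epsilon$ of those of the \v Cech filtration of $\Mc$. We can also recover the homology of $\Mo$ exactly, by the two-level argument of \cite{CL,CEH}. Unlike \cite[Corollary 5.3]{T}, this does not require $\Mc$ to have positive reach.

\begin{corollary}
Assume Hypothesis 1. Let $e=C\epsilon$ be the bound of Theorem \ref{th:dtm}, and let $X^t=\{\mathrm d_{V,m}\le t\}$. There are $K_u,t_u>0$, depending only on $u$ and $\gamma$, such that for $K_ue\le t\le t_u$ the image of $H_*(X^e)\to H_*(X^t)$ is isomorphic to $H_*(\Mo)$.
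\end{corollary}

\begin{proof}
The set $\Mc$ is a compact $\mathcal C^1$-submanifold homeomorphic to $\Mo$. So there is a $\mathcal C^1$-retraction $R$ of a neighborhood onto $\Mc$ \cite[3.1.20]{F}. Near $\Mc$, it satisfies $|R(\zeta)-\zeta|\le K_1\mathrm d_{\Mc}(\zeta)$ for some $K_1$. We have $\Mc\subset X^e$ and $X^t\subset\{\mathrm d_{\Mc}\le t+e\}$. Put $K_u=2K_1+1$, and take $t_u$ so small that this bound on $R$ holds on $X^t$.

For $\zeta\in X^e$, the segment from $\zeta$ to $R(\zeta)$ lies in $\{\mathrm d_{\Mc}\le2K_1e\}\subset X^t$. Hence $H_*(X^e)$ and $H_*(\Mc)$ have the same image in $H_*(X^t)$. The map $H_*(\Mc)\to H_*(X^t)$ is injective, because $R$ retracts $X^t$ onto $\Mc$.
\end{proof}

\section{Conclusion}
We have determined the minimax rate for estimating the lifted measure of an immersed manifold under Wasserstein noise, for all dimensions and all $p\in[1,\infty)$. Local covariance matrices attain it when $p=1$ and there is no tangency. When $p>1$ they fall short near crossings, and a linear program closes the gap.

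Our constants are not explicit. The linear program needs $d$, $L$ and $w$ as inputs, and the exponent in its size grows with $n$. It would be useful to reach the optimal rate with an estimator as cheap as local PCA.

\end{document}
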